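\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*),itemsep=0em}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\colsp}{colsp}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}

\title{\textbf{Representing $q$-Polymatroids by Rank-Metric Codes}}
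\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorla, Jurrius, L\'opez, and Ravagnani proved that every rank-metric code gives rise to a $q$-polymatroid. We study the converse. For every $q$, no algorithm decides whether a $q$-matroid of rank $2$ comes from a code, or whether it is a limit of $q$-polymatroids that do. For all but finitely many pairs $(q,n)$ with $n\ge4$, the same holds for $q$-polymatroids on the fixed space $\F_q^n$. For $q\ge4$, the limits form a semialgebraic set if and only if $n\le2$. We also answer a question of Gluesing-Luerssen and Jany: a $q$-matroid of rank $k$ on $\F_q^n$ that comes from a matrix code, but from no vector code, exists if and only if $n\ge5$ and $2\le k\le n-2$.
\end{abstract}

\section*{Introduction and Motivation}

Jurrius and Pellikaan~\cite{JP} attached a $q$-matroid to each $\F_{q^m}$-linear (vector) rank-metric code. Gorla, Jurrius, L\'opez, and Ravagnani~\cite{GJLR}, and independently Shiromoto~\cite{Sh}, extended the construction to $\F_q$-linear (matrix) codes. The resulting $q$-polymatroids determine the generalized weights of the code and are compatible with duality~\cite{GJLR}. This paper is about the image of the construction.

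It is known that the image is not everything. Gluesing-Luerssen and Jany~\cite{GLJ} showed that a certain $q$-matroid comes from no matrix code, and Degen and K\"uhne~\cite{DK} proved that most $q$-matroids come from no vector code. It was asked in~\cite{GLJ} whether a $q$-matroid that comes from a matrix code must also come from a vector code. Alfarano and Degen~\cite{AD26} recently studied this question for fixed $m$. They ruled out several families and reported that no counterexample is known; see also~\cite{BD}. The same authors studied the polytope of all $q$-polymatroids on $\F_q^n$ and its representable points~\cite{AD25}.

After some preparation in Section~\ref{secRep}, we answer the question of~\cite{GLJ} in Section~\ref{secPent}. For every $q$ we give an explicit counterexample of rank $2$ on $\F_q^5$, and we find all ranks and dimensions in which counterexamples exist. As for the non-Pappus matroid in the classical theory~\cite{SA,PvZ}, the obstruction is commutativity.

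In Sections~\ref{secMach} and~\ref{secUndec} we show that the theorem of~\cite{GJLR} has no effective converse. No algorithm distinguishes the $q$-matroids that come from codes from those that are not even limits of $q$-polymatroids of codes. This holds for every $q$ and every rank $k\ge2$, which is optimal. For ordinary matroids, K\"uhne and Yashfe proved that multilinear and almost multilinear representability are undecidable~\cite{KY1,KY2}; see also~\cite{KPY}. From these works we take the use of von Staudt constructions over matrix rings and the reduction to a finite list of candidates. The rank $2$ case has no classical counterpart, since all matroids of rank $2$ are linear.

The ground sets in~\cite{KY1,KY2} necessarily grow with the input. For $q$-polymatroids we prove undecidability on a \emph{fixed} ground space, which can be $\F_q^4$ when $q$ is large. A result of this type for quantum correlations is due to Fu, Miller, and Slofstra~\cite{FMS}. Our proof also shows that membership in the classical linear rank cone over $\F_q$ is undecidable for a fixed number of subspaces. It was shown very recently in~\cite{LRC} that this cone is not semialgebraic for $20$ or more subspaces.

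In Section~\ref{secSmall} we ask when finitely many polynomial inequalities describe the limits of $q$-polymatroids of codes on $\F_q^n$. For $q\ge4$ this happens exactly when $n\le2$. The cases that we leave open are listed in Remark~\ref{open}.

\section{Representations of $q$-Polymatroids}\label{secRep}

In this section we define three notions of representability and express them by matrices over rings.

\begin{notation}
Let $q$ be a prime power, and let $e_1,\dots,e_n$ be the standard basis of $\F_q^n$. A \textbf{$q$-polymatroid} on $\F_q^n$ is a monotone and submodular real function $\rho$ on the subspaces of $\F_q^n$, with $0\le\rho(J)\le\dim J$. Its \textbf{rank} is $\rho(\F_q^n)$. It is a \textbf{$q$-matroid} if its values are integers. We write $\rho(v_1,\dots,v_r)$ for the value on $\langle v_1,\dots,v_r\rangle$. A \textbf{loop} is a vector $v\neq0$ with $\rho(v)=0$. The \textbf{dual} of $\rho$ is $\rho^*(J)=\dim J-\rho(\F_q^n)+\rho(J^\perp)$.
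\end{notation}

By~\cite[Theorem~4.3]{GJLR}, every linear code $\mC\subseteq\F_q^{n\times m}$ defines a $q$-polymatroid
$$\rho_\mC(J)=\frac{\dim\mC-\dim\{M\in\mC\mid\colsp(M)\subseteq J^\perp\}}{m}.$$
Replacing $\mC$ by $\{(M_1|\cdots|M_j)\mid M_i\in\mC\}$ does not change $\rho_\mC$, so it makes no difference whether one requires $m\ge n$. The row $q$-polymatroid of~\cite{GJLR} is that of the transposed code.

\begin{definition}
A $q$-polymatroid $\rho$ on $\F_q^n$ is \textbf{representable} if $\rho=\rho_\mC$ for some $m$ and some $\mC\subseteq\F_q^{n\times m}$. It is \textbf{approximable} if it is a pointwise limit of representable ones. We denote the set of approximable $q$-polymatroids by $\mA_q(n)$. Finally, $\rho$ is \textbf{vector-representable} if, for some $m$ and some matrix $G$ over $\F_{q^m}$, we have $\rho(J)=\dim_{\F_{q^m}}\langle Gv\mid v\in J\rangle$ for all $J$.
\end{definition}

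In the last case $\rho$ is the $q$-matroid of the vector code generated by $G$, see~\cite[Lemma~4.2]{GLJ}. All three properties are invariant under a change of basis of $\F_q^n$.

By a \textbf{division algebra} we always mean a division ring of finite dimension over a central subfield that contains $\F_q$. Vector spaces over it are right vector spaces of finite dimension. For $D=\F_q$ the next lemma is the tensor description of~\cite{AD26}. The passage from division algebras to matrices is standard for matroids, see~\cite{PvZ,KPY}.

\begin{lemma}\label{divrep}
Let $V\ne0$ and $W$ be vector spaces over a division algebra $D$, and let $G:\F_q^n\to\mathrm{Hom}_D(V,W)$ be $\F_q$-linear. Put $G[J]=\sum_{v\in J}G(v)V$. Then $J\mapsto\dim G[J]/\dim V$ is a representable $q$-polymatroid. It is vector-representable if $D$ is a field and $\dim V=1$. Every representable $q$-polymatroid arises in this way with $D=\F_q$.
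\end{lemma}

\begin{proof}
Let $M_1,\dots,M_l$ span a code $\mC$, and let $G(v)$ be the matrix with rows $v^tM_i$. Every linear map $G:\F_q^n\to\F_q^{l\times m}$ has this form. If $J=\langle v_1,\dots,v_r\rangle$, then the map $M\mapsto(v_1^tM,\dots,v_r^tM)$ on $\mC$ has rank $m\rho_\mC(J)$. Its image is the row space of $(G(v_1)|\cdots|G(v_r))$. This settles the case $D=\F_q$.

Restriction of scalars multiplies all dimensions by the same factor. Hence the lemma holds for finite fields, and in general we may assume that $D$ is a field. For each $J$ choose a non-zero minor of maximal size of $(G(v_1)|\cdots|G(v_r))$. The entries of the $G(e_i)$ and the inverses of these minors generate a finitely generated $\F_q$-algebra. Its quotient by a maximal ideal is a finite field, and reduction preserves all the ranks.
\end{proof}

Our division algebras come from the following classical fact; see~\cite[Chapters~V and~VI]{Jac}.

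\begin{lemma}\label{env}
Let $\mathfrak g$ be a finite-dimensional Lie algebra over $\F_q$. The enveloping algebra $\mathcal U(\mathfrak g)$ embeds in a division algebra, obtained by inverting central elements.
\end{lemma}

\begin{proof}
Let $p$ be the characteristic. For each element $y$ of a basis of $\mathfrak g$, the maps $\ad(y)^{p^j}=\ad(y^{p^j})$ are linearly dependent on $\mathfrak g$. So some non-constant polynomial in $y$ is central. By the Poincar\'e--Birkhoff--Witt theorem, $\mathcal U(\mathfrak g)$ is a domain and a finitely generated module over the subalgebra $A$ generated by these central elements. Inverting $A\setminus\{0\}$ gives a domain of finite dimension over a central field.
\end{proof}

To handle limits, fix positive integers $m_1,m_2,\dots$ and a non-principal ultrafilter on $\mathbb N$. For a matrix $A=(A_\nu)$ over $\prod_\nu\F_q^{m_\nu\times m_\nu}$, let $\rk A$ be the ultralimit of $\rk(A_\nu)/m_\nu$. We call the quotient $R$ of this product by the ideal of elements of rank $0$ a \textbf{limit ring}. Matrices over $R$ inherit the usual rank inequalities, and only zero matrices have rank $0$. Moreover:
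\begin{itemize}\setlength\itemsep{0em}
\item if $\rk(A|B)=\rk A$, then $B=AC$ for some $C$;
\item if $A$ has $r$ columns and rank $r$, then $A$ has a left inverse.
\end{itemize}
Indeed, choose termwise a matrix $A^-$ with $AA^-A=A$. Then $\rk(B-AA^-B)=\rk(A|B)-\rk A$ and $\rk(I-A^-A)=r-\rk A$. In particular, elements of $R$ of rank $1$ are invertible.

\begin{notation}
Let $R$ be a limit ring, or the ring $D^{h\times h}$ over a division algebra, in which case $\rk$ denotes the rank over $D$ divided by $h$. For $G\in R^{k\times n}$ we put
$$\rho_G(v_1,\dots,v_r)=\rk(Gv_1|\cdots|Gv_r).$$
\end{notation}

If $R=D^{h\times h}$, then $\rho_G$ is representable by Lemma~\ref{divrep}, with values in $\frac1h\Z$. In the last statement of that lemma one can always take $\dim W=n\dim V$. Hence the approximable $q$-polymatroids are exactly the functions $\rho_G$ over limit rings.

\begin{lemma}\label{ops}
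Let $\rho$ be a $q$-polymatroid on $\F_q^n$, and put $\rho^+(J)=\rho(\pi(J))$, where $\pi:\F_q^{n+1}\to\F_q^n$ is the projection. Each of the three properties above holds for $\rho$ if and only if it holds for $\rho^+$, and if and only if it holds for $\rho^*$.
\end{lemma}

\begin{proof}
For $\rho^+$, compose $G$ with $\pi$ or restrict it to $\F_q^n$. For $\rho^*$, recall that dual codes, matrix or vector, have dual $q$-polymatroids~\cite[Theorem~7.1 and Corollary~7.2]{GJLR}, and that duality is a continuous involution.
\end{proof}

Notice that $\rho\mapsto((\rho^*)^+)^*$ raises both the dimension and the rank by one. We close the section with a normal form. Write $e_1,\dots,e_s,e_1',\dots,e_s'$ for the standard basis of $\F_q^{2s}$. For $\xi\in R^s$ with $\xi_1=1$ let
$$G_\xi=\begin{pmatrix}\xi_1&\cdots&\xi_s&0&\cdots&0\\0&\cdots&0&\xi_1&\cdots&\xi_s\end{pmatrix}.$$
Its $q$-polymatroid satisfies
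\begin{equation}\label{frame}
\begin{gathered}
\rho(\F_q^{2s})=\rho(e_1,e_1')=2,\\
\rho(e_1,\dots,e_s)=\rho(e_1',\dots,e_s')=\rho(e_1+e_1',\dots,e_s+e_s')=1.
\end{gathered}
\end{equation}

\begin{lemma}\label{normal}
If $\rho\in\mA_q(2s)$ satisfies~\eqref{frame}, then $\rho=\rho_{G_\xi}$ for some $\xi$ over a limit ring.
\end{lemma}

\begin{proof}
Let $\rho=\rho_G$ and $H=(Ge_1|Ge_1')$. Then $G=HG'$ and $H$ has a left inverse. So $\rho=\rho_{G'}$, where $G'$ has two rows and $(G'e_1|G'e_1')$ is the identity. The other columns are as claimed, by the second line of~\eqref{frame} and the formula
\begin{equation}\label{schur}
\rk\begin{pmatrix}1&u\\v&w\end{pmatrix}=1+\rk(w-vu).\qedhere
\end{equation}
\end{proof}

\section{$q$-Matroids of Matrix Codes and of Vector Codes}\label{secPent}

We now determine when matrix codes produce more $q$-matroids than vector codes.

\begin{theorem}\label{thmPure}
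Let $q$ be a prime power and $0\le k\le n$. The following are equivalent:
\begin{enumerate}
\item $n\ge5$ and $2\le k\le n-2$,
\item some representable $q$-matroid of rank $k$ on $\F_q^n$ is not vector-representable,
\item some approximable $q$-matroid of rank $k$ on $\F_q^n$ is not vector-representable.
\end{enumerate}
\end{theorem}

The proof rests on one example. It uses the classical fact, going back to C.~Segre, that four general lines in $\mathbb P^4$ determine a fifth associated line.

\begin{proposition}\label{pentagon}
Let $L_i=\langle e_i,\,e_{i-1}+e_{i+1}\rangle\subseteq\F_q^5$, with indices modulo $5$. Then
$$\rho(J)=\begin{cases}1&\text{if }J\in\{L_1,L_2,L_3,L_4\},\\ \min\{\dim J,2\}&\text{otherwise}\end{cases}$$
is a representable $q$-matroid that is not vector-representable.
\end{proposition}

\begin{proof}
Let $g_1,\dots,g_5$ be the columns of a $2\times5$ matrix over a field, and let $\Delta_{ij}=\det(g_i,g_j)$. The five determinants $\det(g_i,g_{i-1}+g_{i+1})=\Delta_{i,i+1}-\Delta_{i-1,i}$ add up to zero. If four vanish, so does the fifth. Since $\rho(L_5)=2$, the function $\rho$ is not vector-representable.

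Let $\mathfrak g$ have basis $y,z,u$, where $u=[y,z]$ is central. Let $D$ be given by Lemma~\ref{env}, and let
$$G=(g_1|\cdots|g_5)=\begin{pmatrix}z&1&-yz&0&yz\\ yz&0&-yz&1&y+y^2z\end{pmatrix}\in D^{2\times5}.$$
We show that $\rho_G=\rho$. The images of $L_1,\dots,L_4$ span the right $D$-spaces generated by $(1,y)^t$, $(1,0)^t$, $(1,1)^t$, $(0,1)^t$, respectively. For $L_5$ we have $g_4+g_1=(z,1+yz)^t$ and $g_5=(yz,y(1+yz))^t$. If $g_5=(g_4+g_1)\lambda$, then $\lambda=z^{-1}yz$, and $y$ commutes with $(1+yz)z^{-1}=z^{-1}+y$. This is false, so $\rho_G(L_5)=2$.

Let $J=\langle v,w\rangle$ be any $2$-space with $\rho_G(J)<2$. Then $Gv\,\alpha+Gw\,\beta=0$ for some $\alpha,\beta\in\mathcal U(\mathfrak g)$, which we may take not both divisible by $u$. Reducing modulo $u$, we find that $Gv$ and $Gw$ are dependent over the commutative ring $\F_q[y,z]$. Thus $\sum_{i<j}p_{ij}\Delta_{ij}=0$ in that ring, where $p_{ij}=v_iw_j-v_jw_i$. The minors are $\Delta_{i,i+1}=-yz$ for all $i$, and
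$$\Delta_{13}=y^2z^2-yz^2,\quad\Delta_{14}=z,\quad\Delta_{24}=1,\quad\Delta_{25}=y+y^2z,\quad\Delta_{35}=y^2z^2-y^2z-y^3z^2.$$
Each of these six polynomials has a monomial that occurs in none of the others. Hence $p_{i,i+2}=0$ for all $i$, and $\sum_ip_{i,i+1}=0$. The Pl\"ucker relations become $p_{i,i+1}p_{i+2,i+3}=0$. So exactly two consecutive $p_{i,i+1}$ are non-zero, and they are opposite. This means that $J$ is one of the $L_i$.

Finally, every $1$-space lies in more than five $2$-spaces, and every $3$-space contains more than five. Therefore all the remaining values of $\rho_G$ are $\min\{\dim J,2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPure}]
Proposition~\ref{pentagon} and duality give examples for $(k,n)=(2,5)$ and $(3,5)$, so $(1)\Rightarrow(2)$ follows from Lemma~\ref{ops}. The implication $(2)\Rightarrow(3)$ is trivial.

We prove $(3)\Rightarrow(1)$. A $q$-matroid of rank at most $1$ is represented by any $\F_q$-linear map $\F_q^n\to\F_{q^n}$ whose kernel is the subspace $\{v\mid\rho(v)=0\}$. By duality, those of rank at least $n-1$ are also vector-representable. It remains to treat an approximable $q$-matroid $\rho$ of rank $2$ on $\F_q^4$.

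If $\rho$ has a loop, then in a suitable basis $\rho=\sigma^+$ with $\sigma$ on $\F_q^3$, and we are done. If a $3$-space has rank $1$, then $\rho^*$ has a loop. In all other cases $\rho$ is determined by the set $\mL$ of $2$-spaces of rank $1$. By submodularity, these are pairwise complementary.

If $|\mL|\le2$, then $\mL$ is determined by its size up to a change of basis. Consider the matrix $\left(\begin{smallmatrix}1&0&y_1&y_2\\0&1&y_3&y_4\end{smallmatrix}\right)$ with commuting indeterminates $y_i$. Set $y_3=0$ if $|\mL|\ge1$, and also $y_2=0$ if $|\mL|=2$. The non-zero $2\times2$ minors are linearly independent over $\F_q$. So the set of $2$-spaces of rank less than $2$ is empty, or $\{\langle e_1,e_3\rangle\}$, or $\{\langle e_1,e_3\rangle,\langle e_2,e_4\rangle\}$. The other ranks follow as in Proposition~\ref{pentagon}, and Lemma~\ref{divrep} applies.

If $|\mL|\ge3$, then \eqref{frame} holds in a suitable basis, so $\rho$ is given by $G_{(1,a)}$ with $a$ in a limit ring. Every member of $\mL$ other than $\langle e_1',e_2'\rangle$ has the form $\langle e_1+\alpha e_1'+\beta e_2',\ e_2+\gamma e_1'+\delta e_2'\rangle$. By~\eqref{schur}, such a space lies in $\mL$ if and only if $(\alpha+\beta a)a=\gamma+\delta a$. Since $\rho$ has no loops, $a-c$ is invertible for all $c\in\F_q$. Hence either $a$ is a root of no non-zero polynomial of degree at most $2$, or its minimal polynomial is an irreducible quadratic. Choose $a'\in\F_{q^3}\setminus\F_q$ in the first case, and a root $a'\in\F_{q^2}$ of that quadratic in the second. The $q$-matroid of $G_{(1,a')}$ has no loops. All its $3$-spaces have rank $2$, since they meet both $\langle e_1,e_2\rangle$ and $\langle e_1',e_2'\rangle$. It has the same set $\mL$ as $\rho$, so it equals $\rho$.
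\end{proof}

\section{Counter Machines and Division Algebras}\label{secMach}

This section constructs the two systems of equations behind our undecidability results. All polynomials have integer coefficients and non-commuting variables, and $\ad(a)(t)=[a,t]=at-ta$.

Fix disjoint recursively enumerable sets $\mX,\mY$ of positive integers that are recursively inseparable: no decidable set contains $\mY$ and misses $\mX$. Since counter machines compute all partial recursive functions~\cite{Min}, there is a machine of the following kind. It has counters $1,\dots,r$ and finitely many states, including two halting states named $\mX$ and $\mY$. Every other state $i$ carries one instruction, of one of two types:
\begin{itemize}\setlength\itemsep{0em}
\item increase counter $j$ and go to $i'$;
\item if counter $j$ is positive, decrease it and go to $i'$, and otherwise go to $i''$.
\end{itemize}
Started in state $1$ with counters $(x,0,\dots,0)$, it reaches state $\mX$ if $x\in\mX$, and state $\mY$ if $x\in\mY$.

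The encoding of the machine by words and the finite quotient in the next proof follow Gurevich's method for semigroups~\cite{Gur}. Letting the letters act by commutators carries the construction into a division algebra.

\begin{proposition}\label{machine}
There is a finite system $\mE$ of polynomial equations, independent of $q$, whose variables include $a,b_1,\dots,b_r,t$, with the following properties. Put $B=\ad(b_1)\cdots\ad(b_r)$ and $w_x=B\ad(a)^x(t)$.
\begin{enumerate}
\item If $x\in\mX$, then $w_x=0$ for every solution of $\mE$ in any ring.
\item If $x\in\mY$, then $\mE$ has a solution with $w_x\ne0$ in a division algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma$ be the direct product of the free monoids on $\{a_1,b_1\},\dots,\{a_r,b_r\}$ and $\{c\}$. Let $\Omega$ be the set of expressions $\sigma t_i$, where $\sigma\in\Sigma$ and $i$ is a state. To an instruction of the first type associate the rule $t_i\to ca_jt_{i'}$. To one of the second type associate the rules $a_jt_i\to ct_{i'}$ and $b_jt_i\to cb_jt_{i''}$. The left multiples of the rules by elements of $\Sigma$ are the arrows of a directed graph on $\Omega$. Encode the configuration with state $i$ and counters $n_1,\dots,n_r$ at time $k$ by $c^kb_1a_1^{n_1}\cdots b_ra_r^{n_r}t_i$. The computation on input $x$ is then a path starting at $\omega_x=b_1\cdots b_ra_1^xt_1$.

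The variables of $\mE$ are the letters and the $t_i$, with $a=a_1$ and $t=t_1$. The first equations say that letters from different factors of $\Sigma$ commute. For values in a ring that satisfy them, $\Sigma$ acts on the ring, each letter $\ell$ acting as $\ad(\ell)$. So each element of $\Omega$ has a value. The remaining equations say that the two sides of every rule have equal values, and that $t_\mX=0$. The value of $\omega_x$ is $w_x$, and values are constant along paths. This proves~(1).

Let $x\in\mY$. The path from $\omega_x$ ends in a sink $\omega'$ of state $\mY$. Each vertex has at most one outgoing arrow, so the connected component $\Gamma$ of $\omega_x$ consists of the vertices whose path ends in $\omega'$. In particular, $\Gamma$ has no vertex of state $\mX$. Each vertex has finitely many incoming arrows, and each arrow raises the exponent of $c$. Hence $\Gamma$ is finite.

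Let $\Omega_0=\{\omega\mid\sigma\omega\in\Gamma\text{ for some }\sigma\in\Sigma\}$. This set is finite, it is a union of components, and its complement is stable under $\Sigma$ and contains $t_\mX$. Let $M$ be the $\F_q$-space with basis $\Omega$, modulo the elements of $\Omega\setminus\Omega_0$ and the differences of adjacent vertices. The components contained in $\Omega_0$ form a basis of $M$. So $M$ is a finite-dimensional $\Sigma$-module in which the rules hold, $t_\mX=0$, and $\omega_x\ne0$.

Let $\mathfrak g=M\rtimes\mathfrak{gl}(M)$, where $M$ is abelian and $[A,v]=Av$ for $A\in\mathfrak{gl}(M)$ and $v\in M$. Assign to each letter its operator on $M$, and to $t_i$ its class in $M$. This solves $\mE$ in $\mathcal U(\mathfrak g)$ with $w_x\neq0$, and (2) follows from Lemma~\ref{env}.
\end{proof}

The polynomial $w_x$ grows with $x$. To keep the ground space fixed, we move the input into the ranks of three elements. For $x\ge1$ put $h=(x+1)(x+2)/2$, and consider the conditions
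\begin{equation}\label{ranks}
\rk T=\frac xh,\qquad\rk T^2=\frac{x-1}h,\qquad\rk Z=\frac{x(x+1)}{2h}.
\end{equation}

\begin{proposition}\label{fixed}
There is a finite system $\mE'$ of polynomial equations, independent of $q$ and $x$, whose variables include $T$ and $Z$, with the following properties.
\begin{enumerate}
\item If $x\in\mX$, then no solution of $\mE'$ in a limit ring satisfies~\eqref{ranks}.
\item If $x\in\mY$, then some solution of $\mE'$ in $D^{h\times h}$ satisfies~\eqref{ranks}, for some division algebra $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Add to $\mE$ the variables $T,Z,f,g_1,g_2,g_3$ and the entries of a $2\times1$ matrix $\Phi$ and a $1\times2$ matrix $\Psi$. Require that $T$ commutes with $a,b_1,\dots,b_r$, and that
\begin{gather}
\Phi Z=\diag(T,Z)\,\Phi,\qquad\Phi Z\Psi=\diag(T,Z^2),\label{tri}\\
fT=T[a,f],\qquad T(f-t)=T^2g_1,\qquad(g_2B(f)-1)T=g_3T^2.\label{iter}
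\end{gather}

(1) Suppose that such a solution exists. By~\eqref{tri}, $\Phi Z^k\Psi=\diag(T^k,Z^{k+1})$ for $k\ge1$. Hence $\rk Z^k-\rk Z^{k+1}\ge\rk T^k$. The Frobenius rank inequality gives $\rk T^k-\rk T^{k+1}\le\rk T-\rk T^2=1/h$, so $\rk T^k\ge(x+1-k)/h$. Therefore
$$\frac{x(x+1)}{2h}=\rk Z\ge\sum_{k=1}^{x+1}\rk T^k\ge\frac{x(x+1)}{2h}+\rk T^{x+1}.$$
It follows that $T^{x+1}=0$, while $T^x\ne0$.

The maps $\ad(a)$ and $B$ commute with left and right multiplication by $T$. The first equation of~\eqref{iter} thus gives $fT^x=T^x\ad(a)^x(f)$, and the second gives $T^xf=T^xt$. Hence $B(f)T^x=T^xw_x$, which is zero by Proposition~\ref{machine}. The third equation now gives $T^x=g_2B(f)T^x=0$, a contradiction.

(2) Take a solution of $\mE$ in $D$ with $w_x\ne0$. Let it act by left multiplication on the $h$-dimensional right $D$-space $W=W_1\oplus\dots\oplus W_{x+1}$, where $W_i=D[\tau]/(\tau^i)$ and $\tau$ is central. Let $Z$ be multiplication by $\tau$. Let $T$ equal $Z$ on $W_{x+1}$ and $0$ on the other summands. Then \eqref{ranks} holds, and $T$ commutes with $a$ and the $b_j$.

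Let the first entry of $\Phi$ be the projection onto $W_{x+1}$. Let the second vanish on $W_{x+1}$, and map $W_i$ to $W_{i+1}$ by multiplication by $\tau$ for $i\le x$. The first equation of~\eqref{tri} holds, and $\Phi$ has image $W_{x+1}\oplus ZW$. So $\Phi Z$ has image $TW\oplus Z^2W$, and $\Psi$ exists.

Let $f$ send the basis vector $\tau^k$ of $W_{x+1}$ to $\tau^k\ad(a)^k(t)$, and let it vanish on the other summands. Then $fT=T[a,f]$. The image of $T(f-t)$ lies in that of $T^2$, so $g_1$ exists. Put $g_2=w_x^{-1}$. Then $g_2B(f)-1$ vanishes on $\tau^xD=T(\ker T^2)$, so $g_3$ exists.
\end{proof}

\section{Undecidability of Representability}\label{secUndec}

We now translate the two systems into $q$-polymatroids. The prime power $q$ is fixed, and a $q$-polymatroid with rational values is given by the table of its values.

\begin{definition}
An algorithm \textbf{separates} a class of $q$-polymatroids if it halts on every member, accepts the representable members, and rejects those that are not approximable.
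\end{definition}

An algorithm that decides representability separates, and so does one that decides approximability. The following two theorems exclude both.

\begin{theorem}\label{thmMat}
For every $q$ and every $k\ge2$, no algorithm separates the $q$-matroids of rank $k$.
\end{theorem}

\begin{theorem}\label{thmFixed}
There is an absolute constant $\theta$ with the following property. If $n\ge4$ and $\max\{q+1,n-1\}\ge\theta$, then no algorithm separates the rational-valued $q$-polymatroids on $\F_q^n$. Moreover, $\mA_q(n)$ is not semialgebraic.
\end{theorem}

We begin with a von Staudt construction in rank $2$. By a \textbf{condition} we mean an equation $\rho(\langle S\rangle)=c$, where $S$ is a set of non-zero vectors with entries in $\{0,1\}$.

\begin{lemma}\label{staudt}
Let $\mathcal F$ be a finite set of non-zero polynomials. One can compute, independently of $q$, an integer $N$, non-zero vectors $u_F\in\{0,1\}^N$ for $F\in\mathcal F$, and a finite list $(*)$ of conditions that includes $\rho(\F_q^N)=2$, such that the following hold.
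\begin{enumerate}
\item If $\rho\in\mA_q(N)$ satisfies $(*)$, then the variables have values in a limit ring for which $\rho(u_F)=\rk F$ for all $F\in\mathcal F$.
\item For any values of the variables in $R=D^{h\times h}$ there is $G\in R^{2\times N}$ such that $\rho_G$ satisfies $(*)$ and $\rho_G(u_F)=\rk F$ for all $F\in\mathcal F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Introduce a variable $\varepsilon$ that stands for $-1$, and write each coefficient as a sum of distinct powers of $\varepsilon$. Every $F$ becomes a sum of distinct monomials. Let $\mu_1=1,\mu_2,\dots,\mu_s$ list $\varepsilon$ and all subwords of these monomials. Put $N=2s$, and let $u_F$ be the sum of the $e_i$ for which $\mu_i$ is a term of $F$. Let $(*)$ consist of~\eqref{frame}, of $\rho(u_{1+\varepsilon})=0$, and of
$$\rho(e_1+e_i',\ e_j+e_k')=1\quad\text{whenever }\mu_i\mu_j=\mu_k.$$
By~\eqref{schur}, the last conditions hold for $G_\xi$ if and only if $\xi_i\xi_j=\xi_k$ whenever $\mu_i\mu_j=\mu_k$. This says that $\xi$ lists the values of the monomials at some values of the variables. In that case $G_\xi u_F=(F,0)^t$. Now (2) is clear, and (1) follows from Lemma~\ref{normal}.
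\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMat}]
By Lemma~\ref{ops} we may assume $k=2$. Given $x$, apply Lemma~\ref{staudt} to $w_x$ and the polynomials of $\mE$. List the finitely many $q$-matroids on $\F_q^N$ that satisfy $(*)$, $\rho(u_{w_x})=1$, and $\rho(u_F)=0$ for all $F$ in $\mE$. By Proposition~\ref{machine}, none of them is approximable if $x\in\mX$. If $x\in\mY$, then Lemma~\ref{staudt}(2) with $h=1$ shows that one of them is representable. Given a separating algorithm, the integers $x$ whose list has an accepted member would form a decidable set that contains $\mY$ and misses $\mX$.
\end{proof}

\begin{remark}
It follows that no computable function of $n$ bounds the least $m$ needed to represent a representable $q$-matroid of rank $2$ on $\F_q^n$. In contrast, vector-representability is decidable, since it is the solvability of a system of polynomial equations and inequations over $\overline{\F}_q$.
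\end{remark}

To reach dimension $4$ we pass through ordinary polymatroids. For a finite set $I$, the \textbf{linear rank cone} $\Lambda_q(I)$ is the closure of the set of functions $S\mapsto\lambda\dim\sum_{i\in S}U_i$ on the subsets of $I$. Here $\lambda>0$, and the $U_i$ are subspaces of a finite-dimensional $\F_q$-space.

Apply Lemma~\ref{staudt} to $T$, $T^2$, $Z$ and the polynomials of $\mE'$. Let $(*_x)$ consist of $(*)$, the conditions $\rho(u_F)=0$ for $F$ in $\mE'$, and the three conditions that correspond to~\eqref{ranks}. Let $I$ consist of the non-zero vectors in $\{0,1\}^N$ and one more symbol $\infty$. Neither $N$ nor $I$ depends on $q$ or $x$. We call a function $\varphi$ on the subsets of $I$ \textbf{$x$-admissible} if
\begin{itemize}\setlength\itemsep{0em}
\item $\varphi(S)=\dim\langle S\rangle$ whenever $\infty\notin S$, and $\varphi(\{\infty\})=N-2$;
\item $\varphi(S\cup\{\infty\})=N-2+c$ for each condition $\rho(\langle S\rangle)=c$ of $(*_x)$.
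\end{itemize}

\begin{proposition}\label{arr}
If $x\in\mX$, then no element of $\Lambda_q(I)$ is $x$-admissible. If $x\in\mY$, then there are a division algebra $D$ and subspaces $U_i\subseteq D^{Nh}$ such that $S\mapsto\frac1h\dim\sum_{i\in S}U_i$ is $x$-admissible.
\end{proposition}

\begin{proof}
Let $x\in\mY$. Proposition~\ref{fixed} and Lemma~\ref{staudt} give a map $G:\F_q^N\otimes D^h\to D^{2h}$ such that $\rho_G$ satisfies $(*_x)$. Take $U_u=u\otimes D^h$ and $U_\infty=\ker G$.

Let $x\in\mX$, and suppose that $\varphi\in\Lambda_q(I)$ is $x$-admissible. Take a sequence of arrangements that converges to $\varphi$. Replacing each by a direct sum of many copies and rounding, we may assume that the factors $\lambda$ are $1/m_\nu$, with integers $m_\nu\to\infty$. We may also assume that the ambient spaces are $\F_q^{km_\nu}$ with $k$ fixed. For $u\ne\infty$, choose a matrix $g_u$ with $m_\nu$ columns that span a subspace of $U_u$ of codimension $o(m_\nu)$. Choose a square matrix $\pi$ with kernel $U_\infty$. Over the limit ring $R$ we obtain $g_u\in R^k$ and $\pi\in R^{k\times k}$ such that, for $\infty\notin S$,
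$$\rk(g_u\mid u\in S)=\dim\langle S\rangle,\qquad\rk(\pi g_u\mid u\in S)=\varphi(S\cup\{\infty\})-(N-2).$$

The matrix $H=(g_{e_1}|\cdots|g_{e_N})$ has a left inverse, and $g_u=H\gamma_u$ for unique $\gamma_u\in R^N$. Let $\mathbf 1=e_1+\dots+e_N$. It forms a basis together with any $N-1$ of the $e_i$, so each entry of $\gamma_{\mathbf 1}$ has rank $1$. After multiplying the columns of $H$ by these units, we have $\gamma_{\mathbf 1}=\mathbf 1$ and $\gamma_{e_i}\in e_iR$.

Let $u$ have support $A$. Since $u\in\langle e_i\mid i\in A\rangle$, the entries of $\gamma_u$ outside $A$ vanish. Since $u\in\langle\mathbf 1,e_i\mid i\notin A\rangle$, its entries in $A$ are equal. So $\gamma_u=ud_u$, where $d_u$ has rank $1$ and is thus invertible. Therefore $\rho_{\pi H}$ satisfies $(*_x)$. This contradicts Lemma~\ref{staudt}(1) and Proposition~\ref{fixed}(1).
\end{proof}

\begin{remark}
The specialization argument of Lemma~\ref{divrep} shows that the functions obtained for $x\in\mY$ lie in $\Lambda_q(I)$. Their values lie in the finite set $\frac1h\Z\cap[0,N]$. Arguing as for Theorem~\ref{thmMat}, we see that membership of rational points in the fixed cone $\Lambda_q(I)$ is undecidable.
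\end{remark}

\begin{proof}[Proof of Theorem~\ref{thmFixed}]
Let $\theta=2^{|I|}-1$, $\kappa=N(\theta+1)$, and $e=e_n$. Below, $S$ and $S'$ are non-empty subsets of $I$. Choose vectors $v_S\in\langle e_1,\dots,e_{n-1}\rangle$, any three of which are linearly independent. If $q+1\ge\theta$ take points of a conic, and if $n-1\ge\theta$ take basis vectors. For a $q$-polymatroid $\rho$ on $\F_q^n$ put $\eta(J)=\rho(J)+\rho(e)-\rho(J+\langle e\rangle)$. Consider the following requirements:
\begin{enumerate}[label=(\alph*)]
\item $\rho(v_S,v_{S'},e)+\rho(e)=\rho(v_S,e)+\rho(v_{S'},e)$ for $S\ne S'$,
\item $\eta(v_S,v_{S'})=\eta(v_{S\cup S'})$ for $S\ne S'$,
\item the function $\varphi(S)=\kappa\,\eta(v_S)$, with $\varphi(\emptyset)=0$, is $x$-admissible.
\end{enumerate}

We first show that if $x\in\mX$, then no approximable $\rho$ satisfies (a)--(c). Otherwise write $\rho$ as a limit of functions $\dim G[J]/m$ over $\F_q$, as in Lemma~\ref{divrep}. Put $A=G[\langle e\rangle]$, $P_S=G[\langle v_S\rangle]$, and $U_S=P_S\cap A$. Then $\dim(G[J]\cap A)/m$ tends to $\eta(J)$. For any subspaces $P,P'$, the dimension formula gives
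\begin{multline*}
\dim((P+P')\cap A)-\dim(P\cap A+P'\cap A)\\
\le\dim(P+A)+\dim(P'+A)-\dim(P+P'+A)-\dim A,
\end{multline*}
the difference of the two sides being $\dim(P\cap P')-\dim(P\cap P'\cap A)$. For $P=P_S$ and $P'=P_{S'}$ with $S\neq S'$, the right side is $o(m)$ by (a). By (b) we obtain
$$\dim(U_S+U_{S'})=\dim U_{S\cup S'}+o(m).$$
For $S\subseteq S'$ this says that $U_S$ lies in $U_{S'}$ up to $o(m)$ dimensions. It then follows for all $S,S'$ that $U_S+U_{S'}$ and $U_{S\cup S'}$ agree up to $o(m)$ dimensions. By induction, so do $U_S$ and $\sum_{i\in S}U_{\{i\}}$. Hence $\varphi\in\Lambda_q(I)$, which contradicts Proposition~\ref{arr}.

Now let $x\in\mY$. Take $U_i\subseteq D^{Nh}$ from Proposition~\ref{arr}, and put $U_S=\sum_{i\in S}U_i$. Let $V$ be the direct sum of $\theta+1$ copies of $D^{Nh}$, with inclusions $\iota_0$ and $\iota_S$. Thus $\dim V=\kappa h$. Let $W$ be the quotient of $\F_q^n\otimes V$ by the space of all elements
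$$\sum_Sv_S\otimes\iota_S(u_S)-e\otimes\iota_0\Big(\sum_Su_S\Big),\qquad u_S\in U_S.$$
Let $G(v):V\to W$ send $w$ to the class of $v\otimes w$. Let $J\subseteq\langle e_1,\dots,e_{n-1}\rangle$. The displayed element lies in $(J+\langle e\rangle)\otimes V$ if and only if $u_S=0$ whenever $v_S\notin J$. It lies in $J\otimes V$ if and only if, in addition, $\sum u_S=0$. Hence
\begin{align*}
\dim G[J+\langle e\rangle]&=\kappa h(\dim J+1)-\sum_{v_S\in J}\dim U_S,\\
\dim G[J]&=\kappa h\dim J-\sum_{v_S\in J}\dim U_S+\dim\sum_{v_S\in J}U_S.
\end{align*}
The representable $q$-polymatroid defined by $G$ therefore has $\kappa h\,\eta(J)=\dim\sum_{v_S\in J}U_S$. Since $\langle v_S,v_{S'}\rangle$ contains no third chosen vector, it satisfies (a)--(c). Its values lie in $\frac1{\kappa h}\Z$.

Given $x$, we can list the finitely many $q$-polymatroids on $\F_q^n$ with values in $\frac1{\kappa h}\Z$ that satisfy (a)--(c). As for Theorem~\ref{thmMat}, it follows that no separating algorithm exists.

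Finally, (a)--(c) are linear equations whose constants are rational functions of $x$. Suppose that $\mA_q(n)$ is semialgebraic. By the Tarski--Seidenberg theorem, the real numbers $x\ge1$ for which they have a solution in $\mA_q(n)$ form a finite union of points and intervals. The positive integers in this union form a finite or cofinite set that contains $\mY$ and misses $\mX$, which is impossible.
\end{proof}

\section{Ground Spaces of Small Dimension}\label{secSmall}

For $q\ge4$, the dimension in which finitely many inequalities stop being enough can be found exactly.

\begin{theorem}\label{thmSmall}
\begin{enumerate}
\item If $n\le2$, then $\mA_q(n)$ is the convex hull of the $q$-matroids on $\F_q^n$, and all its rational points are representable. In particular, representability is decidable.
\item If $n\ge3$ and $q\ge4$, then $\mA_q(n)$ is not semialgebraic.
\end{enumerate}
\end{theorem}

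\begin{proof}[Proof of Theorem~\ref{thmSmall}(1)]
The case $n=1$ is clear, so let $n=2$. A direct sum of maps $G$ as in Lemma~\ref{divrep} gives a weighted average of their $q$-polymatroids. All $q$-matroids on $\F_q^2$ are representable, by the proof of Theorem~\ref{thmPure}. Hence so are their rational convex combinations.

Conversely, it suffices to consider an indecomposable pencil $G$ with $m\ge1$ columns. By Kronecker's classification~\cite[Chapter~XII]{Gan} there are two cases. Either $G$ has $m\pm1$ rows, $G[\F_q^2]$ is the whole target, and $G(v)$ has maximal rank for all $v\neq0$. Or $G$ is square, and $G(v)$ is invertible for all $v\ne0$ outside at most one $1$-space, on which it has corank $1$. In both cases the rank function is $(1-\frac1m)\min\{\dim J,1\}+\frac1m\sigma(J)$ for a $q$-matroid $\sigma$.
\end{proof}

For the second part we use the classical fact that the plane blown up at nine points can carry infinitely many $(-1)$-curves~\cite{Nag}. We need nine such points with coordinates in $\F_q$. We refer to~\cite[Chapter~V]{Har} for the standard facts on surfaces.

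Let $q\ge4$ and $\lambda\in\F_q\setminus\{0,\pm1\}$. Let $p_1,\dots,p_9$ be the points $(\alpha:\beta:1)$ with $\alpha,\beta\in\{0,1,\lambda\}$. They form the transversal intersection of the cubics $x(x-z)(x-\lambda z)=0$ and $y(y-z)(y-\lambda z)=0$. Let $\mathcal S$ be the blow-up of the plane over $\overline{\F}_q$ at these points. The line class $H$ and the exceptional curves $E_1,\dots,E_9$ form a basis of $\Pic\mathcal S$. The pencil of the two cubics defines a morphism $\mathcal S\to\mathbb P^1$ with fibre class $F=-K_{\mathcal S}$. A section $E$ has $E\cdot F=1$, hence $E^2=-1$ by adjunction. It misses $p_0=(0:1:0)$, which is a singular point of a fibre.

\begin{lemma}\label{sections}
There are infinitely many sections.
\end{lemma}

\begin{proof}
Let $\Pi\subseteq\Pic\mathcal S$ be generated by the components of the fibres. A line contained in a member of the pencil passes through three of the $p_i$. So $\Pi$ is generated by $F$ and the strict transforms of such lines. The three vertical lines add up to $F$, and so do the three horizontal ones. The other lines are graphs of affine maps that permute $\{0,1,\lambda\}$. These maps form a proper subgroup of the symmetric group on three elements, because exchanging $1$ and $\lambda$ would require $\lambda^2=1$. Hence $\Pi$ has rank at most $1+2+2+3=8$.

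Since $F^\perp$ has rank $9$, some $C\in F^\perp$ has infinite order modulo $\Pi$. For $j\in\Z$ and $k$ large, the class $C_j=E_1+jC+kF$ satisfies $C_j\cdot F=1$ and $C_j^2>0$. As $F$ is nef, $K_{\mathcal S}-C_j$ is not effective. By Riemann--Roch, $C_j$ is effective, so it is the sum of a section and of components of fibres. Thus each of the distinct cosets $E_1+jC+\Pi$ contains a section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSmall}(2)]
Restriction maps $\mA_q(n)$ onto $\mA_q(3)$. By the Tarski--Seidenberg theorem, it suffices to show that the set
$$\mathcal K=\{(1-\rho(p_1),\dots,1-\rho(p_9))\mid\rho\in\mA_q(3),\ \rho(p_0)=1\}\subseteq\R^9$$
is not semialgebraic.

Let $G$ be a matrix of linear forms on $\F_q^3$ with $m$ columns, rank function $\rho$, and generic rank $d$ over $\overline{\F}_q$. Then $m\rho(p_0)\le d\le m$. A non-zero $d\times d$ minor is a form of degree $d$ that vanishes to order at least $d-m\rho(p_i)$ at $p_i$. So $dH-\sum_{i=1}^9(d-m\rho(p_i))E_i$ is effective. Dividing by $m$ and taking limits, we obtain
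\begin{equation}\label{nef}
\Big(H-\sum k_iE_i\Big)\cdot Q\ge0\quad\text{for all }k\in\mathcal K\text{ and all real nef classes }Q.
\end{equation}

Let $E$ be a section other than the $E_i$, with class $dH-\sum m_iE_i$, where $d\ge1$. We claim that $k_E=(m_1/d,\dots,m_9/d)$ lies in $\mathcal K$. The map $E\cong\mathbb P^1\to\mathbb P^2$ is given by a triple $f=(f_0,f_1,f_2)$ of binary forms of degree $d$ without common zero. Let $G(v)$ be the $d\times d$ coefficient matrix of
$$\frac{\det(v,f(s_0,s_1),f(t_0,t_1))}{s_0t_1-s_1t_0}.$$
It is linear in $v$. In coordinates in which $v=(0,0,1)$, it is a non-zero multiple of the B\'ezout matrix of $f_0$ and $f_1$. The corank of that matrix is $\deg\gcd(f_0,f_1)$, see~\cite[Chapter~13]{LT}. This degree is $E\cdot E_i=m_i$ at $p_i$ for $1\le i\le9$, and it is $0$ at $p_0$. The claim follows from Lemma~\ref{divrep} with $D=\overline{\F}_q$.

For a real ample class $L$, the class $Q=L+(L\cdot E)E$ is nef and orthogonal to $E$. These classes fill a non-empty open subset of $E^\perp$. Writing $Q=b_0H-\sum b_iE_i$, the map $Q\mapsto b=(b_1,\dots,b_9)$ is an isomorphism from $E^\perp$ to $\R^9$, as $d\neq0$. By~\eqref{nef}, the point $k_E$ maximizes $k\mapsto b\cdot k$ on $\mathcal K$ for all $b$ in a non-empty open set.

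Call a point of $\mathcal K$ with this last property a vertex. A vertex is the only maximizer for each $b$ in its open set. So different vertices have disjoint open sets, and there are only countably many vertices. If $\mathcal K$ were semialgebraic, its set of vertices would be semialgebraic and countable, hence finite. But distinct sections $E,E'$ give distinct points $k_E,k_{E'}$, because $E^2<0\le E\cdot E'$. This contradicts Lemma~\ref{sections}.
\end{proof}

\begin{remark}\label{open}
The ranges in Theorems~\ref{thmPure} and~\ref{thmMat} are optimal for every $q$, and Theorem~\ref{thmSmall} settles all $n$ when $q\ge4$. We do not know whether representability is decidable on $\F_q^3$, or for the finitely many pairs $(q,n)$ with $n\ge4$ that Theorem~\ref{thmFixed} omits. For $q\in\{2,3\}$, we have shown that $\mA_q(n)$ is not semialgebraic only when $n>\theta$.
\end{remark}

\end{document}
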